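\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\tr{{\rm tr}\,}
\def\qed{\hfill$\square$\medskip}

\title{A fully non linear homogeneous operator with finitely many eigenvalues.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet spectrum of a uniformly elliptic homogeneous operator can be finite. For the Bellman operator $\max\{\Delta u,\theta^{-1}\Delta u\}$, $0<\theta<1$, any smooth bounded domain of $\R^N$, $N\geq 3$, can be modified near one boundary point so that only finitely many eigenvalues remain. The same holds in the plane when $\theta$ is close to $1$. Equivalently, a ray can meet the Fu\v{c}\'{\i}k spectrum of the Laplacian in a finite set. In the opposite direction, we show that a mirror symmetry always produces an eigenvalue above the two principal ones.
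\end{abstract}

\section{Introduction}

In \cite{BD}, Birindelli and Demengel carried the theory of Berestycki, Nirenberg and Varadhan \cite{BNV} over to a large class of fully non linear homogeneous operators. They obtained two principal eigenvalues $\bar\lambda$ and $\underline\lambda$, one with a positive and one with a negative eigenfunction. Here we ask what lies above these two numbers.

The question is already open for the simplest members of the class, namely operators $F(D^2u)$ such that, for some $0<a\leq A$,
\begin{itemize}
\item[(H1)] $F(\mu X)=\mu F(X)$ for $\mu\geq 0$,
\item[(H2)] $a\,\tr Y\leq F(X+Y)-F(X)\leq A\,\tr Y$ for $Y\geq 0$.
\end{itemize}
A real number $\lambda$ is an {\it eigenvalue} of $F$ in a bounded domain $\Omega\subset\R^N$ if there is a nonzero solution of
\begin{equation}\label{eig}
\left\{\begin{array}{ll}
F(D^2u)+\lambda u=0 & {\rm in}\ \Omega,\\
u=0 & {\rm on}\ \partial\Omega.
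\end{array}\right.
\end{equation}

For the principal eigenvalues of such operators see also \cite{L,QS}. Busca, Esteban and Quaas \cite{BEQ} found two unbounded sequences of radial eigenvalues for Pucci's operators in a ball. In a general domain, Armstrong \cite{A} proved that there is a gap above $\max\{\bar\lambda,\underline\lambda\}$, with no guarantee that a further eigenvalue exists. The Laplacian and the $p$-Laplacian have an unbounded sequence of eigenvalues in every bounded domain, and it is natural to expect the same of $F$, at least when $F$ is isotropic and close to the Laplacian.

We show that this is false. Our operator is the Barenblatt operator
$$F_\theta(X)=\max\{\tr X,\ \theta^{-1}\tr X\},\qquad 0<\theta<1,$$
which is convex, rotation invariant, and satisfies (H1) and (H2). The main result (Theorem \ref{main}) is the following.

\medskip
\noindent{\it Suppose that $N\geq 3$ and $0<\theta<1$, or that $N=2$ and $\theta$ is close enough to $1$. Every smooth bounded domain can be modified, inside an arbitrarily small ball around any boundary point $z$, into a domain which is smooth except at $z$ and in which $F_\theta$ has only finitely many eigenvalues.}
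\medskip

For $F_\theta$ the equation in (\ref{eig}) reads $-\Delta u=\lambda u^+-\theta\lambda u^-$. So the eigenvalues are the points where the ray $\{(\lambda,\theta\lambda)\}$ meets the Fu\v{c}\'{\i}k spectrum of the Laplacian, introduced in \cite{F,D1}. The earlier results on this set produce more and more of it. There are always at least three points on the ray \cite{FG2}. Curves issue from every eigenvalue of the Laplacian \cite{S}, and infinitely many curves are asymptotic to the trivial lines \cite{MP}. To our knowledge it was not known that a ray can contain only finitely many points.

The problem is also variational. Thus the Dirichlet integral can have finitely many critical values on the set $\{\int (u^+)^2+\theta(u^-)^2=1\}$, although this set is as close as we wish to the unit sphere of $L^2$.

\bigskip
In the opposite direction we prove (Theorem \ref{mirror}):

\medskip
\noindent{\it If $F$ satisfies (H1) and (H2), and if $F$ and the smooth domain $\Omega$ are invariant under a reflection, then (\ref{eig}) has a sign changing solution for some $\lambda$.}
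\medskip

This applies to Pucci's operators in every smooth domain with a hyperplane of symmetry. We do not know whether the spectrum can be finite in an everywhere smooth domain, or for Pucci's operators, or in the plane for small $\theta$.

\bigskip
The mechanism behind the main result is the gap between the two principal eigenvalues. If $\lambda$ lies between the principal eigenvalues of a ball, then the equation in that ball has no solution with nonzero nonnegative boundary data. This is the obstruction found by Ambrosetti and Prodi \cite{AP}. Such a ball, attached to a domain through a thin tube, destroys every eigenfunction that is positive near the mouth of the tube. We combine several balls into a small domain which tolerates neither sign, for all $\lambda$ in an interval. Rescaled copies of it then deal with a sequence of intervals covering a half line. Each copy brings new eigenvalues of its own, and these are destroyed by the earlier copies.

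Several tools are classical. Chains of small cavities were used in \cite{HSS} to prescribe the essential spectrum of Neumann Laplacians. Transversality with respect to the domain is described in \cite{H}, and was applied to jumping nonlinearities by Dancer \cite{D2}. The planar case uses the idea of the anti-maximum principle \cite{CP}.

Section 2 contains the definitions and a basic identity. In section 3 we study how the sign of a solution is transmitted through a thin tube, and in section 4 we prove a generic finiteness result. The small domain is built in section 5. The two theorems are proved in the last section.

\section{Main assumptions and definitions.}

We fix $N\geq2$, $0<\theta<1$ and an exponent $1<\sigma<N/(N-1)$. We put $g(t)=\max\{t,\theta t\}$. Since $F_\theta$ is an increasing function of the trace, the viscosity solutions of $F_\theta(D^2u)+\lambda u=0$ are the classical solutions of
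\begin{equation}\label{E}
\Delta u+\lambda g(u)=0.
\end{equation}
Positive multiples of solutions are solutions, so we count solutions by {\it rays}.

For a bounded open set $W$, let $K_W$ be the inverse of $-\Delta$ with Dirichlet conditions, and let $\lambda_1(W)$ be the first eigenvalue of $-\Delta$. Functions are extended by zero, so $K_W$ is a compact operator on $L^2(\R^N)$. An {\it eigenfunction} of $W$ is a nonzero solution of $u=\lambda K_Wg(u)$, that is, a nonzero solution of (\ref{E}) in $H^1_0(W)$. This includes all the nonzero solutions of (\ref{eig}) in $C(\overline W)$. Every eigenvalue is at least $\lambda_1(W)$.

A {\it smooth domain} is a bounded connected open set with $C^\infty$ boundary. For such a domain $U$ we write $\nu$ for the {\it inner} normal, $P_U(x,p)$ for the Poisson kernel, and $H_U[\varphi]$ for the harmonic extension of $\varphi$. A {\it small deformation} of $U$ is its image under a diffeomorphism $C^\infty$ close to the identity.

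\begin{remark}\label{facts}
{\rm We shall use the following standard facts. Constants are uniform for bounded $\lambda$.
\begin{enumerate}
\item[(a)] A nonzero solution of $\Delta w+cw=0$, $c\in L^\infty$, in a connected open set is nonzero almost everywhere (see e.g. \cite{FG1}). If it vanishes on a smooth open part of the boundary, then $\partial_\nu w\neq0$ on a dense open subset of that part, as one sees by extending $w$ by zero. This applies to solutions of (\ref{E}).
\item[(b)] If $u\in C(\overline D)$ solves (\ref{E}) in $D$ and $|D|$ is small, then $\sup_Du^\pm\leq2\sup_{\partial D}u^\pm$. Indeed $-\Delta u^\pm\leq\lambda u^\pm$ and $K_D1\leq C|D|^{2/N}$.
\item[(c)] If $u$ solves (\ref{E}) in $W\cap B_{2r}$ and vanishes on $\partial W\cap B_{2r}$, then $|u|$, extended by zero, satisfies $-\Delta|u|\leq\lambda|u|$ in $B_{2r}$. Hence $\sup_{B_r}|u|\leq C_r\|u\|_{L^1(W\cap B_{2r})}$. Where $\partial W$ is smooth, this gives $C^{2}$ bounds as well.
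\item[(d)] If $U$ is smooth, $K_U$ is compact from $L^1(U)$ to $L^\sigma(U)$, and $p\mapsto P_U(\cdot,p)$ is continuous from $\partial U$ to $L^\sigma(U)$. Both depend continuously on small deformations of $U$.
\end{enumerate}}
\end{remark}

Seen from one side, a thin tube acts as a point source on the boundary. This leads to the next definition.

\begin{definition}
Let $U$ be a smooth domain, $p\in\partial U$ and $\lambda>0$. We denote by $\cS^+_\lambda(U,p)$ (resp. $\cS^-_\lambda(U,p)$) the set of nonzero solutions of (\ref{E}) in $U$ which vanish continuously on $\partial U\setminus\{p\}$ and are bounded below (resp. above). Their union is $\cS_\lambda(U,p)$. Their intersection, which is the set of eigenfunctions with eigenvalue $\lambda$, is $\cS_\lambda(U)$.

We say that $(U,p)$ {\rm blocks} $\lambda$ if $\cS_\lambda(U,p)=\emptyset$.
\end{definition}

\begin{lemma}\label{rep}
A nonzero function $u$ belongs to $\cS^\pm_\lambda(U,p)$ if and only if $u\in L^\sigma(U)$ and
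\begin{equation}\label{pole}
u=\lambda K_Ug(u)+tP_U(\cdot,p)\quad\mbox{for some $t$ with }\pm t\geq0.
\end{equation}
More generally, let $u$ be a solution which is bounded on one side, and which agrees continuously on $\partial U\setminus\{p\}$ with some $\varphi\in C(\partial U)$. Then (\ref{pole}) holds with $H_U[\varphi]$ added to the right hand side.
\end{lemma}
{\bf Proof.} Suppose that $u\geq-C$. Then $v=u+C+\lambda CK_U1$ is nonnegative and $-\Delta v=\lambda(g(u)+C)\geq0$. By the Riesz--Martin representation, $v$ is the sum of the Green potential of $-\Delta v$ and the Poisson integral of a nonnegative measure, and both terms lie in $L^\sigma$. Away from $p$ the measure is $(\varphi+C)\,dS$, so it equals $(\varphi+C)\,dS+t\delta_p$ with $t\geq0$. If $u\leq C$ we argue on $-u$.

Conversely, (\ref{pole}) with $t\geq0$ gives $u^-\leq\lambda K_Uu^-$, and by iteration $u^-$ is bounded. The case $t\leq0$ is similar. Regularity away from $p$ is local. \qed

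Let $\phi>0$ be the first eigenfunction of $-\Delta$ in $U$ and $\lambda_1=\lambda_1(U)$. Multiplying (\ref{pole}) by $-\Delta\phi=\lambda_1\phi$ and integrating, we get the basic identity
\begin{equation}\label{id}
(\lambda-\lambda_1)\int_Uu^+\phi+(\lambda_1-\theta\lambda)\int_Uu^-\phi+t\,\partial_\nu\phi(p)=0 .
\end{equation}
Since $\partial_\nu\phi(p)>0$, it has the following consequence.

\begin{lemma}\label{diode}
If $\theta\lambda<\lambda_1(U)<\lambda$, then $\cS^+_\lambda(U,p)=\emptyset$ for every $p\in\partial U$. In particular $\cS_\lambda(U)=\emptyset$.
\end{lemma}

\section{Compactness and transmission through thin tubes.}

\begin{lemma}\label{comp}
Let $h_n$ be diffeomorphisms tending to the identity in $C^\infty$, and let $U_n=h_n(U)$. Let $p_n\in\partial U_n$, $p_n\to p$, and $\lambda_n\to\lambda>0$. Let $u_n\in\cS_{\lambda_n}(U_n,p_n)$ be normalized by $\|u_n\|_{L^1}+|t_n|=1$, where $t_n$ is given by (\ref{pole}). Then, along a subsequence, $u_n\circ h_n$ converges in $L^\sigma(U)$ and in $C^1_{loc}(\overline U\setminus\{p\})$ to some $u\in\cS_\lambda(U,p)$, and $t_n$ converges to the corresponding $t$.

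Consequently each of the conditions $\cS_\lambda(U,p)=\emptyset$ and $\cS_\lambda(U)=\emptyset$, required for all $\lambda$ in a compact subset of $(0,\infty)$, persists under small deformations of $U$ and small changes of $p$ and $\lambda$.
\end{lemma}
{\bf Proof.} Pass to the limit in (\ref{pole}), using (c) and (d) of Remark \ref{facts}. The limit satisfies $\|u\|_{L^1}+|t|=1$. Since $u=0$ would force $t=0$, it is nonzero. \qed

Let $U,V_1,\dots,V_l$ be smooth domains with disjoint closures. Let $\gamma_1,\dots,\gamma_l$ be disjoint smooth simple arcs, where $\gamma_i$ joins $p_i\in\partial U$ to $q_i\in\partial V_i$, is transversal to the boundaries at its ends, and otherwise avoids all the closures. By {\it thin connections} along these arcs we mean smooth domains
$$W_n=U\cup V_1\cup\dots\cup V_l\cup T_n,$$
where $T_n$ lies within distance $1/n$ of the arcs. They are obtained by thickening the arcs and rounding the junctions.

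\begin{proposition}\label{glue}
Let $x_0\in\partial U\setminus\{p_1,\dots,p_l\}$, $\lambda_n\to\lambda>0$ and $u_n\in\cS_{\lambda_n}(W_n,x_0)$. After multiplication by positive constants and along a subsequence, $u_n$ converges to $u$ in $U$ and to $v_i$ in $V_i$, and the following hold.
\begin{enumerate}
\item $u\in\cS_\lambda(U,x_0)\cup\{0\}$, $v_i\in\cS_\lambda(V_i)\cup\{0\}$, and these functions are not all zero. If the $u_n$ are eigenfunctions, then $u\in\cS_\lambda(U)\cup\{0\}$.
\item If $\pm\partial_\nu u(p_i)>0$, then $\cS^\pm_\lambda(V_i,q_i)\neq\emptyset$.
\item If the $u_n$ are eigenfunctions, $l=1$ and $\partial_\nu v_1(q_1)\neq0$, then $\cS_\lambda(U,p_1)\neq\emptyset$.
\end{enumerate}
\end{proposition}
{\bf Proof.} By Lemma \ref{rep},
\begin{align}
u_n&=\lambda_nK_Ug(u_n)+t_nP_U(\cdot,x_0)+H_U[u_n] &&\mbox{in }U,\nonumber\\
u_n&=\lambda_nK_{V_i}g(u_n)+H_{V_i}[u_n] &&\mbox{in }V_i,\label{onV}
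\end{align}
with $t_n=0$ for eigenfunctions. We normalize by $\|u_n\|_{L^1(W_n)}+|t_n|=1$. By Remark \ref{facts}(c), the $u_n$ are uniformly bounded outside any neighbourhood of $x_0$. Their traces on $\partial U\setminus\{x_0\}$ and on $\partial V_i$ are supported in sets that shrink to the points $p_i$ and $q_i$. Hence the harmonic extensions above tend to zero in $L^\sigma$, and $\|u_n\|_{L^1(T_n)}\to0$. Statement 1 now follows as in Lemma \ref{comp}. The convergence is $C^1$ up to the boundary away from $x_0$ and the ends of the arcs.

We prove statement 2 with the sign $+$, the other sign being treated in the same way. We drop the index $i$. Let $\varphi_n$ be the trace of $u_n$ on $\partial V$, and put
$$m_n=\|u_n\|_{L^1(V)}+\|\varphi_n\|_{L^1(\partial V)}.$$
By unique continuation $m_n>0$. For small $r$, let $D_n\subset W_n$ consist of $U\cap B_r(p)$, $V\cap B_r(q)$ and the tube between them. We fix $r$ so small that Remark \ref{facts}(b) applies to $D_n$ for large $n$, and that $u\geq c\,{\rm dist}(\cdot,\partial U)$ in $U\cap B_{2r}(p)$ for some $c>0$.

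For large $n$, the $C^1$ convergence gives $u_n\geq0$ on $U\cap\partial B_r(p)$. By Remark \ref{facts}(c), $|u_n|\leq Cm_n$ on $V\cap\partial B_r(q)$. On the rest of $\partial D_n$ we have $u_n=0$. Therefore
$$u_n\geq-2Cm_n\quad\mbox{in }D_n.$$
The support of $\varphi_n$ shrinks to $q$, so $\|\varphi_n^-\|_{L^1}=o(m_n)$. Along a subsequence, $\|\varphi_n\|_{L^1}/m_n$ tends to some $t\geq0$, and then $H_V[\varphi_n]/m_n\to tP_V(\cdot,q)$ in $L^\sigma$.

Now divide (\ref{onV}) by $m_n$. A subsequence of $u_n/m_n$ converges in $L^\sigma(V)$ to a function $v$ such that
$$v=\lambda K_Vg(v)+tP_V(\cdot,q),\qquad\|v\|_{L^1}+t=1.$$
Thus $v\in\cS^+_\lambda(V,q)$.

Statement 3 is statement 2 with $U$ and $V_1$ exchanged. \qed

\section{A generic finiteness result.}

Proposition \ref{glue} only detects solutions whose normal derivative is nonzero at the mouth of the tube. To find one point that serves for all solutions, we need to know that there are few of them.

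We call an eigenfunction $u\in\cS_\lambda(U)$ {\it nondegenerate} if every solution $(w,\mu)\in H^1_0(U)\times\R$ of
$$\Delta w+\lambda g'(u)w+\mu g(u)=0$$
is a multiple of $(u,0)$. The function $g'(u)$ is defined almost everywhere by Remark \ref{facts}(a).

\begin{proposition}\label{gen}
Let $U$ be a smooth domain and $\Lambda>0$. Let $(p_i,\mu_i)$ be finitely many pairs in $\partial U\times(0,\infty)$. Let $B$ be an open ball which meets $\partial U$ and whose closure contains none of the $p_i$. There are arbitrarily small deformations $U'$ of $U$, supported in $B$, such that:
\begin{enumerate}
\item the eigenfunctions of $U'$ with $\lambda\leq\Lambda$ are nondegenerate and form finitely many rays;
\item each $\cS_{\mu_i}(U',p_i)$ consists of finitely many rays.
\end{enumerate}
\end{proposition}
{\bf Proof.} We write all these problems in the same form, with unknowns $y\in Y=W^{2,\sigma}(U)\cap W_0^{1,\sigma}(U)$ and $\tau\in\R$.

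For the eigenvalue problem we put $u=y$ and $\lambda=\tau$. For the problem with data $(p_i,\mu_i)$ we put $u=y+\tau\psi$ and $\lambda=\mu_i$. Here $\psi$ is $P_U(\cdot,p_i)$ multiplied by a smooth cut-off which equals $1$ near $p_i$ and $0$ in $B$. Note that $\Delta\psi$, computed in $U$, is bounded.

Given vector fields $\xi_1,\dots,\xi_m\in C_c^\infty(B;\R^N)$ and a small $s\in\R^m$, let $h_s={\rm id}+\sum s_k\xi_k$, and let $\Delta_s$ be the pull-back of the Laplacian by $h_s$. By Lemma \ref{rep}, the solutions in $h_s(U)$ correspond to the zeros with $u\neq0$ of
$$\Psi(y,\tau,s)=\Delta_su+\lambda g(u)\in L^\sigma(U).$$

\medskip
{\bf Claim 1.} {\it At each zero with $u\neq0$ the map $\Psi$ is strictly differentiable, and its derivative depends continuously on the zero.}

Only the term $g(u)$ needs attention. We have $g(u_1)-g(u_2)=c\,(u_1-u_2)$ with $\theta\leq c\leq1$. Since $u\neq0$ almost everywhere, $c\to g'(u)$ in measure as $u_1,u_2\to u$, hence in every $L^r$ with $r<\infty$. The space $Y+\R\psi$ embeds in $L^{\sigma_1}$ for some $\sigma_1>\sigma$, so H\"older's inequality gives the claim.

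\medskip
{\bf Claim 2.} {\it The fields $\xi_k$ can be chosen so that $D\Psi$ is onto at every zero with $u\neq0$ and $s=0$, where we require $\lambda\leq\Lambda+1$ in the eigenvalue problem.}

At such a zero $D_y\Psi=L:=\Delta+\lambda g'(u)$. This is a Fredholm operator of index zero. Its range is the annihilator of its kernel, and the kernel consists of $C^1(\overline U)$ functions. Near $\overline B$ the function $u$ is in $W^{3,r}$ for all finite $r$, and $\nabla\Delta u=-\lambda g'(u)\nabla u$. So the derivative of $\Psi$ in the direction of a field $\xi$ is
$$\xi\cdot\nabla\Delta u-\Delta(\xi\cdot\nabla u)=-L(\xi\cdot\nabla u).$$
For $v\in\ker L$, Green's formula gives
$$\int_Uv\,L(\xi\cdot\nabla u)=\int_{\partial U}(\xi\cdot\nu)\,\partial_\nu u\,\partial_\nu v .$$
If $v\neq0$, then $\partial_\nu u\,\partial_\nu v\not\equiv0$ on $\partial U\cap B$ by Remark \ref{facts}(a). Hence finitely many fields make $D\Psi$ onto at this zero.

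By Claim 1 the same fields serve for nearby zeros. The zeros under consideration with $\|u\|_{L^\sigma}=1$ form a compact subset of $Y\times\R$, by Lemma \ref{comp} and the $W^{2,\sigma}$ estimate. So one finite family serves for all of them, and for all the problems at once. This proves Claim 2.

\medskip
By the same compactness, $D\Psi$ is still onto at the zeros with $|s|<\delta$, for some $\delta>0$. We add the equation $\|u\|_{L^\sigma}=1$. Its derivative is nonzero in the direction of the ray through $u$, and this direction lies in $\ker D\Psi$. So the enlarged system has a surjective derivative with a kernel of dimension $m$.

We apply the implicit function theorem for strictly differentiable maps \cite{Le} at each solution. It shows that the solutions with $|s|<\delta$ (and $\lambda<\Lambda+1$ in the eigenvalue problem) form a $C^1$ manifold of dimension $m$, whose tangent spaces are these kernels. By Sard's theorem, almost every $s$ is a regular value of the projection $(y,\tau,s)\mapsto s$, for all the problems.

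For such an $s$ the normalized solutions are isolated, and the kernel contains no nonzero vector with vanishing $s$ component. The first property and compactness give finiteness. The second, in the eigenvalue problem, is nondegeneracy. We take $U'=h_s(U)$. \qed

\begin{remark}\label{port}
{\rm Given finitely many rays of solutions in a smooth domain, Remark \ref{facts}(a) provides a dense set of boundary points at which all of them have a nonzero normal derivative.}
\end{remark}

\section{A domain that blocks an interval.}

We first find a domain in which no solution can be negative all along the boundary. This is the only place where the dimension matters.

\begin{proposition}\label{hub}
There is $\theta_0<1$ with the following property. If $N\geq3$, or if $N=2$ and $\theta_0<\theta<1$, there are a smooth domain $X$, a point $x_0\in\partial X$ and $\lambda>0$ such that every $u\in\cS_\lambda(X,x_0)$ has $\partial_\nu u>0$ at some point of $\partial X\setminus\{x_0\}$.

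The set $\R^N\setminus\overline X$ is connected, and $X$ is a disc if $N=2$.
\end{proposition}
{\bf Proof.} Suppose first that $t>0$ in (\ref{pole}). Then $u$ is bounded below, so $u\geq tP_X(\cdot,x_0)-CK_X1$. The normal derivative of $P_X(\cdot,x_0)$ tends to $+\infty$ at $x_0$, so the conclusion holds for any $X$. It remains to exclude solutions with
\begin{equation}\label{bad}
t\leq0\quad\mbox{and}\quad\partial_\nu u\leq0\ \mbox{ on }\partial X\setminus\{x_0\}.
\end{equation}
Let $B$ be the unit ball, $x_0\in\partial B$, $\lambda_1=\lambda_1(B)$, and let $\phi>0$ be the first eigenfunction of $B$.

\medskip
{\it The case $N=2$.} We take $X=B$ and $\lambda=\lambda_1/\theta^2$. Suppose that (\ref{bad}) holds for solutions $u_n$ corresponding to $\theta_n\to1$. As in Lemma \ref{comp}, after normalization they converge to a nonzero solution of $u=\lambda_1K_Bu+tP_B(\cdot,x_0)$. Identity (\ref{id}) with $\theta=1$ gives $t=0$. So $u=c\phi$, and $c<0$ by (\ref{bad}).

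On the other hand, (\ref{id}) and $t_n\leq0$ give
$$\int u_n^-\phi\leq(1+\theta_n^{-1})\int u_n^+\phi.$$
In the limit this contradicts $c<0$.

\medskip
{\it The case $N\geq3$.} Fix $\lambda>\lambda_1/\theta$. For each $n$ choose finitely many disjoint segments, each joining a point of $B$ to a point of $\partial B\setminus\{x_0\}$, so that every point of $B$ is within $1/n$ of one of them. Remove thin neighbourhoods of these segments from $B$. We obtain a smooth domain $X_n$ with connected exterior, which coincides with $B$ near $x_0$.

Its Green function and its Poisson kernel at $x_0$ are bounded by those of $B$. Segments are polar when $N\geq3$, so we can take the neighbourhoods so thin that, with $\sigma'=\sigma/(\sigma-1)$,
$$\|P_B(\cdot,x_0)-P_{X_n}(\cdot,x_0)\|_{L^1}+\|K_B1-K_{X_n}1\|_{L^{\sigma'}}\leq1/n .$$
By the symmetry of the Green functions, $\|(K_B-K_{X_n})f\|_{L^1}\leq\|f\|_{L^\sigma}/n$ for all $f$.

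Suppose that for every $n$ there is $u_n\in\cS_\lambda(X_n,x_0)$ satisfying (\ref{bad}), normalized by $\|u_n\|_{L^1}+|t_n|=1$. Since $|u_n|\leq\lambda K_B|u_n|+|t_n|P_B(\cdot,x_0)$, the sequence is bounded in $L^\sigma$. So a subsequence converges in $L^1(B)$ to a nonzero solution $u$ of (\ref{pole}) in $B$, with $t\leq0$.

Because $\partial_\nu u_n\leq0$, the extension of $u_n$ by zero satisfies $\Delta u_n\leq-\lambda g(u_n)$ in the whole of $B$, in the sense of distributions. By Remark \ref{facts}(c), the right hand side is locally bounded in $B$, uniformly in $n$. Given $x\in B$, choose points $x_n\to x$ on the removed segments. For small $r$ the mean value inequality gives
$$0=u_n(x_n)\geq\frac1{|B_r|}\int_{B_r(x_n)}u_n-Cr^2 .$$
Letting $n\to\infty$ and then $r\to0$, we get $u(x)\leq0$.

Thus $u\leq0$, $u\not\equiv0$, $t\leq0$ and $\lambda_1<\theta\lambda$, which contradicts (\ref{id}). Hence $X=X_n$ has the required property for some $n$. \qed

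\begin{proposition}\label{block}
Let $N$ and $\theta$ be as in Proposition \ref{hub}. There are a smooth domain $V$, a point $q\in\partial V$ which can be joined to infinity outside $\overline V$, and $\beta>1$ such that:
\begin{enumerate}
\item $(V,q)$ blocks every $\lambda\in[1,\beta]$;
\item the set $E$ of eigenvalues of $V$ in $(0,1]$ is finite and nonempty;
\item every eigenfunction $v$ of $V$ with eigenvalue in $E$ has $\partial_\nu v(q)\neq0$.
\end{enumerate}
\end{proposition}
{\bf Proof.} Take $X$, $x_0$ and $\lambda$ from Proposition \ref{hub}. After a dilation we may assume $\lambda=1$. By the compactness in Lemma \ref{comp}, there are finitely many points $y_1,\dots,y_l\in\partial X\setminus\{x_0\}$ such that each $u\in\cS_1(X,x_0)$ has $\partial_\nu u(y_i)>0$ for some $i$.

Choose disjoint arcs outside $\overline X$ from $x_0,y_1,\dots,y_l$ to infinity; in the plane take radial half lines. Cut the arc from $y_i$ far away, and place at its end a ball $D_i$ with $\theta<\lambda_1(D_i)<1$, disjoint from the other arcs and balls. Let $W_n$ be thin connections of $X$ with $D_1,\dots,D_l$.

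We claim that $(W_n,x_0)$ blocks $1$ for large $n$. Otherwise apply Proposition \ref{glue} to a sequence $u_n\in\cS_1(W_n,x_0)$. By Lemma \ref{diode} the limit is zero in each $D_i$. So the limit $u$ in $X$ is nonzero, and $\partial_\nu u(y_i)>0$ for some $i$. By Proposition \ref{glue}, $\cS^+_1(D_i,q_i)$ is then nonempty, where $q_i$ is the end of the arc. This contradicts Lemma \ref{diode}.

Fix such an $n$. Deform $W_n$ by Proposition \ref{gen}, with $\Lambda=1$, into a domain $V$, and choose $q$ near $x_0$ by Remark \ref{port}. If these changes are small and $\beta$ is close to $1$, Lemma \ref{comp} gives statement 1.

Finally $E$ is nonempty. In the plane $\lambda_1(V)<1$, since $V$ is a small deformation of a domain containing $X$ and $\lambda_1(X)=\theta^2$. In any dimension, if $l\geq1$ the same follows from $\lambda_1(D_1)<1$, and we can always arrange $l\geq1$ by adding a point $y_i$. As $\lambda_1(V)$ is an eigenvalue, it belongs to $E$. \qed

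\section{Existence results.}

\subsection{A domain with finitely many eigenvalues.}

\begin{theorem}\label{main}
Suppose that $N\geq3$ and $0<\theta<1$, or that $N=2$ and $\theta_0<\theta<1$. Let $\Omega_0$ be a smooth domain, $z\in\partial\Omega_0$ and $\rho>0$. There is a bounded domain $\Omega$ such that:
\begin{enumerate}
\item $\Omega$ coincides with $\Omega_0$ outside $B_\rho(z)$;
\item $\partial\Omega$ is $C^\infty$ except at $z$, where $\Omega$ has an exterior cone;
\item the eigenfunctions of $F_\theta$ in $\Omega$ form finitely many rays. In particular $F_\theta$ has finitely many eigenvalues in $\Omega$.
\end{enumerate}
\end{theorem}

The proof has three steps.

Step 1: We place rescaled copies of $V$ along $\partial\Omega_0$.

Step 2: We attach them one at a time, so that the eigenvalues disappear from longer and longer intervals.

Step 3: We pass to the limit.

\medskip
\noindent{\bf Proof.} {\it Step 1.} Let $V$, $q$, $\beta$ and $E$ be given by Proposition \ref{block}, and let $e_0=\min E=\lambda_1(V)$. Choose $\kappa\in(1,\beta]$ so that the finite sets
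$$E_j=\kappa^jE,\qquad j=0,1,2,\dots,$$
are pairwise disjoint. This excludes only countably many values of $\kappa$. Put $r_j=\kappa^{-j/2}$ and $J_j=[\kappa^j,\kappa^{j+1}]$.

Let $V_j$ be a translate of $r_jV$, and let $q_j\in\partial V_j$ correspond to $q$. Then $(V_j,q_j)$ blocks $J_j$. The eigenvalues of $V_j$ below $\kappa^j$ form the set $E_j$, and their eigenfunctions have a nonzero normal derivative at $q_j$.

Suppose that $\overline V\subset B_{R_0}(0)$ and fix a large $M$. The statement is invariant under dilations. So we may assume that $\rho>2M$ and that $\partial\Omega_0$ is as close as we like to a hyperplane in $B_{2M}(z)$. Choose $z_j\in\partial\Omega_0$ with $|z_j-z|=Mr_j$, and let $B_j$ be the ball with centre $z_j$ and radius $5R_0r_j$. If $M$ is large, these balls have disjoint closures, lie in $B_\rho(z)$, and avoid a fixed cone around the outer normal at $z$.

We place $\overline{V_j}$ in $B_j\setminus\overline{\Omega_0}$, and we join $q_j$ to a point $p_j\in\partial\Omega_0\cap B_j$ by an arc in $B_j$ lying outside both domains.

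\medskip
{\it Step 2.} Put $I_0=\emptyset$ and $I_k=[1,\kappa^k]$ for $k\geq1$. We construct smooth domains $\Omega_k$, where $\Omega_{k+1}$ differs from $\Omega_k$ only in a compact subset of $B_k$, such that
\begin{itemize}
\item[$(a_k)$] $\cS_\lambda(\Omega_k)=\emptyset$ for all $\lambda\in I_k$;
\item[$(b_k)$] $\cS_\lambda(\Omega_k,p_j)=\emptyset$ for all $j\geq k$ and $\lambda\in E_j\cap I_k$.
\end{itemize}
Condition $(b_k)$ prepares the removal of the eigenvalues that the later copies will bring. It involves finitely many pairs $(p_j,\lambda)$, since $\min E_j\to\infty$. For $k=0$ both conditions are empty.

Suppose that $\Omega_k$ is constructed. We apply Proposition \ref{gen} with $\Lambda=\kappa^{k+1}$, and with the pairs $(p_j,\lambda)$ for $j>k$ and $\lambda\in E_j\cap J_k$. We use a small ball in $B_k$ away from $\overline{V_k}$ and from its arc. This gives a small deformation $\Omega_k'$ of $\Omega_k$.

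By Remark \ref{port} we can move $p_k$ slightly, together with its arc, so that
\begin{equation}\label{flux}
\partial_\nu u(p_k)\neq0\quad\mbox{for all }\left\{\begin{array}{ll}
u\in\cS_\lambda(\Omega_k'), & \lambda\in J_k,\\
u\in\cS_\lambda(\Omega_k',p_j), & j>k,\ \lambda\in E_j\cap J_k.
\end{array}\right.
\end{equation}
If the two changes are small, Lemma \ref{comp} shows that $(a_k)$ and $(b_k)$ hold for $\Omega_k'$ and the new $p_k$. Let $W_n$ be thin connections of $\Omega_k'$ with $V_k$ along the arc.

\medskip
{\bf Claim.} {\it For all large $n$, the domain $W_n$ satisfies $(a_{k+1})$ and $(b_{k+1})$.}

If not, along a subsequence one of the following holds:
\begin{enumerate}
\item[(i)] there are $u_n\in\cS_{\lambda_n}(W_n)$ with $\lambda_n\to\lambda\in I_{k+1}$;
\item[(ii)] there are $u_n\in\cS_\lambda(W_n,p_j)$ with fixed $j>k$ and fixed $\lambda\in E_j\cap I_{k+1}$.
\end{enumerate}
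Let $u$ in $\Omega_k'$ and $v$ in $V_k$ be the limits given by Proposition \ref{glue}. They are not both zero.

Suppose that $\lambda\in J_k$. Since $(V_k,q_k)$ blocks $\lambda$, we have $v=0$, and so $u\neq0$. By (\ref{flux}), $\partial_\nu u(p_k)\neq0$. Statement 2 of Proposition \ref{glue} gives $\cS_\lambda(V_k,q_k)\neq\emptyset$, a contradiction.

Suppose that $\lambda\in I_k\setminus J_k$. Then $u=0$, by $(a_k)$ in case (i) and by $(b_k)$ in case (ii). So $v$ is an eigenfunction of $V_k$ with eigenvalue $\lambda<\kappa^k$. Hence $\lambda\in E_k$ and $\partial_\nu v(q_k)\neq0$. Since $E_j\cap E_k=\emptyset$ for $j>k$, we are in case (i). Statement 3 of Proposition \ref{glue} gives $\cS_\lambda(\Omega_k',p_k)\neq\emptyset$, which contradicts $(b_k)$ with $j=k$.

This proves the Claim, and we take $\Omega_{k+1}=W_n$ with $n$ large.

\medskip
{\it Step 3.} Let $\Omega$ be the domain which coincides with $\Omega_{k+1}$ in each $B_k$, and with $\Omega_0$ outside these balls. It satisfies statements 1 and 2. To obtain statement 3 we must say how small the changes in Step 2 have to be.

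We introduce the open sets
$$O_k=\Omega_k\cup\bigcup_{j\geq k}V_j,\qquad O_k'=\Omega_k'\cup\bigcup_{j\geq k}V_j,$$
in which the later copies are present but not yet connected. We measure the distance between two bounded open sets $W$ and $W'$ by the operator norm $\|K_W-K_{W'}\|$ on $L^2(\R^N)$.

In the sequence $O_0,O_0',O_1,O_1',\dots$ each term can be made as close as we wish to the previous one, once all previous terms are fixed. This is clear for small deformations. For thin connections, a weak $H^1$ limit of functions in $H^1_0(W_n)$ vanishes almost everywhere outside the smooth set $\Omega_k'\cup V_k$, so it belongs to $H^1_0(\Omega_k'\cup V_k)$. This gives strong convergence of the Green operators, and Rellich's theorem upgrades it to convergence in norm.

Moreover $O_k$ and $\Omega$ coincide outside balls shrinking to $z$, and a point has zero capacity. Hence $K_{O_k}f\to K_\Omega f$ weakly for every $f$.

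It follows that if we attach to each term of the sequence a positive radius, depending only on that term, we can carry out Step 2 so that $\Omega$ lies within the given radius of every term. We use this in two ways.

\medskip
{\it There is no eigenvalue in $[1,\infty)$.} By $(a_k)$, and since $\lambda_1(V_j)=e_0\kappa^j$, the set $O_k$ has no eigenvalue in $[1,\frac12e_0\kappa^k]$. As $K_{O_k}$ is compact, the same is true of every open set close enough to $O_k$. So we can arrange that it is true of $\Omega$ for all $k$.

\medskip
{\it There are finitely many rays with $\lambda\leq1$.} Fix $m$ with $e_0\kappa^m>1$. It is enough to show that every bounded open set close enough to $O_m'$ has finitely many rays of eigenfunctions with $\lambda\leq1$.

If not, there are Green operators $K_n\to K_{O_m'}$ in norm, each having infinitely many such rays. By compactness, $K_n$ has two distinct eigenpairs $(u_n,\lambda_n)$ and $(\tilde u_n,\tilde\lambda_n)$, with $\lambda_n,\tilde\lambda_n\leq1$ and unit $L^2$ norms, such that
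$$d_n=\|u_n-\tilde u_n\|_{L^2}+|\lambda_n-\tilde\lambda_n|\to0 .$$
Along a subsequence both converge to an eigenpair $(u,\lambda)$ of $O_m'$. Since $\lambda_1(V_j)>1$ for $j\geq m$, the function $u$ is an eigenfunction of $\Omega_m'$, and it is nondegenerate by Step 2.

Put $w_n=(u_n-\tilde u_n)/d_n$ and $\mu_n=(\lambda_n-\tilde\lambda_n)/d_n$. Then
$$w_n=K_n\big(\lambda_nc_nw_n+\mu_ng(\tilde u_n)\big),\qquad\int w_n(u_n+\tilde u_n)=0,$$
where $\theta\leq c_n\leq1$ and $c_n\to g'(u)$ in measure on $\Omega_m'$. A subsequence of $(w_n,\mu_n)$ converges strongly to a pair $(w,\mu)\neq0$. The function $w$ vanishes in each $V_j$, $j\geq m$, again because $\lambda_1(V_j)>1$. In $\Omega_m'$ we get
$$\Delta w+\lambda g'(u)w+\mu g(u)=0,\qquad\int wu=0 .$$
This contradicts nondegeneracy and completes the proof. \qed

\begin{remark}
{\rm Because of the exterior cone, every boundary point of $\Omega$ is regular. So the eigenfunctions in $H^1_0(\Omega)$ are exactly the nonzero viscosity solutions of (\ref{eig}) in $C(\overline\Omega)$.}
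\end{remark}

\subsection{A third eigenvalue in symmetric domains.}

In this subsection $F$ is any operator satisfying (H1) and (H2), and solutions are viscosity solutions. Let $R$ be the reflection in $\{x_1=0\}$, let $\Omega^+=\Omega\cap\{x_1>0\}$, and let $\mathcal M^-$ be Pucci's minimal operator with constants $a$ and $A$. We put
$$\mu=\sup\{\lambda:\ \exists\,\phi>0\mbox{ in }\Omega^+,\ \mathcal M^-(D^2\phi)+\lambda\phi\leq0\}.$$
This number is finite by \cite{BD}.

\begin{theorem}\label{mirror}
Let $\Omega$ be a smooth domain with $R\Omega=\Omega$, and suppose that $F(RXR)=F(X)$ for all $X$. Then $F$ has a sign changing eigenfunction in $\Omega$ with eigenvalue $\lambda\leq\mu$.
\end{theorem}
{\bf Proof.} Let $\mathcal E$ be the space of $C^1(\overline\Omega)$ functions vanishing on $\partial\Omega$. For $f\in\mathcal E$ let $Tf\in\mathcal E$ solve $-F(D^2Tf)=f$. The map $T$ is positively homogeneous, order preserving and completely continuous; see \cite{A}.

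An eigenfunction of one sign has eigenvalue $\bar\lambda$ or $\underline\lambda$. By Hopf's lemma it lies in the interior of the positive or of the negative cone of $\mathcal E$. Hence a limit of normalized sign changing eigenfunctions changes sign. So it suffices to find a sign changing eigenfunction with $\lambda\leq\mu'$, for each $\mu'>\mu$ different from $\bar\lambda$ and $\underline\lambda$. Suppose that there is none.

Consider the closed convex sets
$$\cC=\{u\in\mathcal E:\ u\geq u\circ R\mbox{ in }\Omega^+\},\qquad\cC^\pm=\{u\in\cC:\ \pm u\geq0\}.$$
We have $(Tf)\circ R=T(f\circ R)$. So the comparison principle, in $\Omega^+$ and in $\Omega$, shows that $T$ preserves these three sets. The same is then true of
$$\Theta(u)=\min\{\|u\|_{\mathcal E},\mu'\}\,Tu .$$
The nonzero fixed points of $\Theta$ are eigenfunctions with $\lambda\leq\mu'$.

We compute the fixed point index of $\Theta$ relative to each of the three sets, as in \cite{Am}. On a small ball it is $1$, because $\|\Theta(u)\|\leq C\|u\|^2$.

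On a large sphere $\Theta=\mu'T$, and $\mu'T$ has no nonzero fixed point. Choose $f$ in the set under consideration with $f\neq f\circ R$. Suppose that $u\in\cC$ satisfies $u=T(\mu'u+sf)$ with $s>0$. Then $w=u-u\circ R\geq0$ satisfies
$$\mathcal M^-(D^2w)+\mu'w\leq-s(f-f\circ R)\quad\mbox{in }\Omega^+ .$$
So $w\not\equiv0$, and $w>0$ in the connected set $\Omega^+$ by the strong maximum principle. This contradicts $\mu'>\mu$. Thus the homotopy $T(\mu'u+sf)$ has no fixed point for $s>0$, and the index of $\Theta$ on a large ball is $0$.

Therefore the nonzero fixed points have total index $-1$ in each of $\cC$, $\cC^+$ and $\cC^-$. By assumption all of them have one sign. Near the positive ones $\cC$ coincides with $\cC^+$, and near the negative ones it coincides with $\cC^-$. Additivity of the index gives $-1=-2$, which is absurd. \qed

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, {\it Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

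\bibitem{AP} A. Ambrosetti, G. Prodi, {\it On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. 93 (1972), 231--246.

\bibitem{A} S. N. Armstrong, {\it Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations}, J. Differential Equations 246 (2009), 2958--2987.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, {\it The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BD} I. Birindelli, F. Demengel, {\it Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators}, Commun. Pure Appl. Anal. 6 (2007), 335--366.

\bibitem{BEQ} J. Busca, M. J. Esteban, A. Quaas, {\it Nonlinear eigenvalues and bifurcation problems for Pucci's operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 187--206.

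\bibitem{CP} Ph. Cl\'ement, L. A. Peletier, {\it An anti-maximum principle for second-order elliptic operators}, J. Differential Equations 34 (1979), 218--229.

\bibitem{D1} E. N. Dancer, {\it On the Dirichlet problem for weakly non-linear elliptic partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 76 (1977), 283--300.

\bibitem{D2} E. N. Dancer, {\it Generic domain dependence for nonsmooth equations and the open set problem for jumping nonlinearities}, Topol. Methods Nonlinear Anal. 1 (1993), 139--150.

\bibitem{FG1} D. G. de Figueiredo, J.-P. Gossez, {\it Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339--346.

\bibitem{FG2} D. G. de Figueiredo, J.-P. Gossez, {\it On the first curve of the Fu\v{c}\'{\i}k spectrum of an elliptic operator}, Differential Integral Equations 7 (1994), 1285--1302.

\bibitem{F} S. Fu\v{c}\'{\i}k, {\it Boundary value problems with jumping nonlinearities}, \v{C}asopis P\v{e}st. Mat. 101 (1976), 69--87.

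\bibitem{HSS} R. Hempel, L. A. Seco, B. Simon, {\it The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. 102 (1991), 448--483.

\bibitem{H} D. Henry, {\it Perturbation of the boundary in boundary-value problems of partial differential equations}, London Math. Soc. Lecture Note Series 318, Cambridge University Press, 2005.

\bibitem{Le} E. B. Leach, {\it A note on inverse function theorems}, Proc. Amer. Math. Soc. 12 (1961), 694--697.

\bibitem{L} P.-L. Lions, {\it Bifurcation and optimal stochastic control}, Nonlinear Anal. 7 (1983), 177--207.

\bibitem{MP} R. Molle, D. Passaseo, {\it Infinitely many new curves of the Fu\v{c}\'{\i}k spectrum}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1145--1171.

\bibitem{QS} A. Quaas, B. Sirakov, {\it Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008), 105--135.

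\bibitem{S} M. Schechter, {\it The Fu\v{c}\'{\i}k spectrum}, Indiana Univ. Math. J. 43 (1994), 1139--1157.

\end{thebibliography}

\end{document}
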